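\documentclass{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath}
\usepackage{enumitem}

\title{\sc When a conjugacy class times its inverse is a union of three classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document} \maketitle

\begin{abstract}
Let $K$ be a conjugacy class of a finite group $G$ such that $KK^{-1}$ is a union of at most three conjugacy classes. We prove that either $\langle K\rangle$ is solvable of derived length at most $5$, or $G/{\bf C}_G(K)$ is almost simple and $K$ maps bijectively onto a class of $3$-transpositions, of symplectic transvections over $\mathbb F_3$, or of unitary reflections over $\mathbb F_4$. The non-solvable cases are determined exactly. If $KK^{-1}=1\cup D\cup D^{-1}$ for a class $D$, then $\langle K\rangle$ has derived length at most $3$. Both bounds are sharp.
\end{abstract}

\section{Introduction}
A product of conjugacy classes that contains few classes tends to force a solvable normal subgroup. This idea lies behind the problems collected by Z. Arad and M. Herzog in \cite{AH}, and behind the theorem of R.M. Guralnick and G. Navarro \cite{GN} that a class whose square is a class generates a solvable group.\\

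Write $\eta(X)$ for the number of classes in a normal subset $X$ of a finite group $G$, and let $K$ be a non-trivial class. A. Beltr\'an, M.J. Felipe and C. Melchor \cite{BFM} proved that $G$ is not a non-abelian simple group if $KK^{-1}=1\cup D\cup D^{-1}$ for some class $D$. H.P. Tong-Viet \cite{TV} then showed that $\langle K\rangle$ is solvable in this situation. Neither result allows the two non-trivial classes to be unrelated. As observed in \cite{BFM}, the transpositions of $S_n$ satisfy $\eta(KK^{-1})=3$, so exceptions must then appear. Our main result finds all of them.\\

\textbf{Theorem A.} {\it Let $K$ be a conjugacy class of a finite group $G$ with $\langle K\rangle$ non-solvable, and let $\overline K$ be its image in $\overline G=G/{\bf C}_G(K)$. Then $\eta(KK^{-1})\le 3$ if and only if $|\overline K|=|K|$, the group $\overline G$ is almost simple with socle $S$, and, up to isomorphism, $\overline K$ is a single $S$-class of one of the following kinds.
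\begin{enumerate}
\item One of these classes of $3$-transpositions:
\begin{itemize}
\item transpositions, with $S=A_n$, $n\ge5$;
\item transvections, with $S=Sp_{2n}(2)$, $n\ge3$, or $S=\Omega^\pm_{2n}(2)$ or $PSU_n(2)$, $n\ge4$;
\item reflections, with $S=P\Omega^\epsilon_n(3)$, $n\ge5$;
\item Fischer's transpositions, with $S=Fi_{22}$, $Fi_{23}$ or $Fi_{24}'$.
\end{itemize}
\item Transvections, with $S=PSp_{2n}(3)$, $n\ge2$.
\item Unitary reflections of order $3$, with $S=PSU_n(2)$, $n\ge4$.
\end{enumerate}
In all these cases $\eta(KK^{-1})=3$, and $G$ acts on $K$ with permutation rank $3$.}\\

For simple groups, Theorem A of \cite{BFM} gives $\eta(KK^{-1})\ge3$. We can now say when equality is possible.\\

\textbf{Corollary B.} {\it A finite non-abelian simple group has a non-trivial class $K$ with $\eta(KK^{-1})\le3$ if and only if it is isomorphic to $Sp_{2n}(2)$, $PSp_{2n}(3)$ or $\Omega_{2n+1}(3)$ with $n\ge3$, to $PSU_n(2)$ with $n\ge4$, or to $Fi_{22}$ or $Fi_{23}$.}\\

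The solvable case is much easier. Theorem C of \cite{BFM} gives $dl(\langle K\rangle)\le3$ when $KK^{-1}=1\cup D$ and $|D|$ takes one of three particular values. For supersolvable $G$, E. Adan-Bante \cite{AB} bounded $dl(G/{\bf C}_G(K))$ linearly in $\eta(KK^{-1})$. The next bound needs neither assumption.\\

\textbf{Theorem C.} {\it Let $K,D_1,\dots,D_k$ be conjugacy classes of a finite group such that $KK^{-1}\subseteq1\cup\bigcup_i(D_i\cup D_i^{-1})$. If $\langle K\rangle$ is solvable, then $dl(\langle K\rangle)\le2k+1$. In particular:
\begin{enumerate}
\item If $KK^{-1}=1\cup D\cup D^{-1}$, then $\langle K\rangle$ has derived length at most $3$.
\item If $\eta(KK^{-1})\le3$, then either $K$ is as in Theorem A or $\langle K\rangle$ has derived length at most $5$.
\end{enumerate}}

Section 5 shows that $3$ and $5$ are attained. Theorem A depends on the Classification of Finite Simple Groups and builds on \cite{TV}. For involutions it follows from theorems of B. Fischer and M. Aschbacher, so the work lies in the elements of larger order. The use of the Steinberg character and of characters of defect zero in this problem comes from \cite{BFM} and \cite{TV}.

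\section{Preliminary results}
If $x$ acts on a group $L$, an {\it $x$-commutator} in $L$ is an element $[x,g]=(g^{-1})^xg$ with $g\in L$. For $K=x^G$, the set $KK^{-1}=K^{-1}K$ consists of the conjugates of the $x$-commutators in $G$.\\

\textbf{Theorem 2.1} (Theorems 1.2 and 1.4 of \cite{TV}) {\it
\begin{enumerate}[label=\alph*)]
\item If $G$ is almost simple, $1\ne x\in G$ and $p$ is a prime, then some $x$-commutator in $G$ is a non-trivial $p'$-element.
\item If $K$ and $D$ are classes of a finite group and $K^{-1}K=1\cup D\cup D^{-1}$, then $\langle K\rangle$ is solvable.
\end{enumerate}}

\textbf{Theorem 2.2} (\cite{As}, \cite{Fi}) {\it Let $H$ be an almost simple group with $H'$ simple. Suppose that $H$ is generated by a class $K$ of involutions, any two of which commute or have a product of odd order. Then $K$ is one of the following: a class in part 1 of Theorem A; the transvections of a symplectic, unitary or orthogonal group with $q\ge4$ even; the involutions of $Sz(q)$; or a class of reflections of an orthogonal group over $\mathbb F_5$. In the first case $H'$ has rank $3$ on $K$.}\\

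\textbf{Theorem 2.3} (\cite{FF}, \cite{GO}, \cite{La}) {\it Let $S$ be a sporadic group or the Tits group, and put $\mathcal S=\{M_{12},M_{22},J_2,HS,Suz,Ru,Co_1,\mathbb B\}$.
\begin{enumerate}[label=\alph*)]
\item If a Sylow $3$-subgroup of $S$ has a proper non-trivial strongly closed subgroup, then $S$ is $J_2$ or $J_3$.
\item $S$ has a character of $p$-defect zero, unless $p=2$ and $S\in\mathcal S\cup\{M_{24},Co_3\}$, or $p=3$ and $S\in\{Suz,Co_3\}$.
\item Every group in $\mathcal S\setminus\{M_{22}\}$ has a non-principal $2$-block.
\end{enumerate}}

Let $x$ act on a finite group $L$, and let $\theta\in{\rm Irr}(L)$. By Schur's Lemma,
\begin{equation}\label{av}
\frac1{|L|}\sum_{g\in L}\theta([x,g])=\frac{|\hat\theta(x)|^2}{\theta(1)}
\end{equation}
if $\theta$ has an extension $\hat\theta$ to $L\langle x\rangle$, and the sum is $0$ if $\theta$ is not $x$-invariant. The next lemma adapts an argument of R. Gow \cite{Gow} to automorphisms.\\

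\textbf{Lemma 2.4.} {\it Let $L={\bf O}^{p'}(L)$ be a group of Lie type in characteristic $p$, with connected diagram and trivial centre, and let $x\in{\rm Aut}(L)$. Suppose that $x$ normalizes no proper parabolic subgroup, or that $L$ has rank one and $x$ normalizes exactly two Borel subgroups. Then every $p'$-element $s\ne1$ of $L$ is conjugate to an $x$-commutator.}\\

{\it Proof.} The Steinberg character $St$ extends to $L\langle x\rangle$ through the top homology of the building, and the Hopf trace formula gives $|\widehat{St}(x)|=1$ in both cases. By (\ref{av}), the number of $g\in L$ with $[x,g]\in s^L$ is
$$\sum_\theta|\hat\theta(x)|^2\,\frac{|s^L|\,\overline{\theta(s)}}{\theta(1)},$$
where $\theta$ runs over the $x$-invariant irreducible characters. Every $\theta\ne St$ lies in the principal $p$-block \cite{Hu}, and $p$ divides $|s^L|$. So these terms vanish modulo a prime ideal over $p$. The term of $St$ is $\pm|s^L|_{p'}$. Hence the sum is non-zero. $\Box$\\

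We shall mostly work under the following hypothesis.
\begin{center}
(H)\quad $G$ is almost simple with socle $S$, $\ 1\neq x\in G$, $\ K=x^G$ and $\eta(KK^{-1})\le3$.
\end{center}
Theorem 2.1 a), applied to $S\langle x\rangle$, then shows that $KK^{-1}=1\cup D\cup E$, where $D=d^G$ and $E=e^G$, and $d,e$ are non-trivial $x$-commutators in $S$ of {\it coprime} orders. Let $a$ and $b$ be the numbers of $y\in K$ with $x^{-1}y\in D$ and $x^{-1}y\in E$ respectively. Then $|K|=1+a+b$, and (\ref{av}) gives
\begin{equation}\label{ch}
|K||\chi(x)|^2/\chi(1)=\chi(1)+a\chi(d)+b\chi(e)\qquad(\chi\in{\rm Irr}(G)).
\end{equation}

\textbf{Lemma 2.5.} {\it Assume {\rm (H)} and let $\chi\in{\rm Irr}(G)$.
\begin{enumerate}[label=\alph*)]
\item If $\chi$ is faithful, then $|K|\le\binom{\chi(1)^2+2}{2}$.
\item $a\le\frac23|D|$.
\item If $\chi(x)=\chi(d)=0$, then $|K|\le1+\chi(1)+\frac23|D|$.
\end{enumerate}}

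{\it Proof.} a) We use the polynomial method for two-distance sets \cite{Ko}. Let $\mathfrak X$ afford $\chi$. For $z\in K$, the polynomial
$$F_z(Y)=\big({\rm tr}(\mathfrak X(z)^{-1}Y)-\chi(d)\big)\big({\rm tr}(\mathfrak X(z)^{-1}Y)-\chi(e)\big)$$
vanishes at $\mathfrak X(y)$ for $y\in K\setminus\{z\}$, but not at $\mathfrak X(z)$. So the $F_z$ are linearly independent polynomials of degree $2$ in $\chi(1)^2$ variables.

b) Counting pairs gives $a|K|=|D||Kd\cap K|$. If $a>\frac23|D|$, then $|Kd\setminus K|<|K|/3$. Hence $Kg$ meets $K$ for every $g\in D^2\cup D^3$, that is, $D^2\cup D^3\subseteq1\cup D\cup E$. According as $E\subseteq D^2$ or not, either $1\cup D\cup E$ or $1\cup D$ is closed under multiplication by $D$, and so equals $S$. This is impossible, because $|S|$ has at least three prime divisors.

c) By (\ref{ch}), $\chi(e)=-\chi(1)/b$. This is an algebraic integer, so $b\le\chi(1)$. Now apply b). $\Box$

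\section{Proof of Theorem A}
We first dispose of involutions, then treat almost simple groups in general, and finally reduce Theorem A to them.\\

\textbf{Lemma 3.1.} {\it Assume {\rm (H)} and $o(x)=2$. Then $K$ is as in part 1 of Theorem A.}\\

{\it Proof.} For $y\in K$ we have $(xy)^2=xx^y\in KK^{-1}$. As $o(d)$ and $o(e)$ are coprime, $o(xy)$ is odd or equal to $2$. An element of $K\setminus x^S$ would therefore centralize $\langle x^S\rangle\ge S$. So $K=x^S$, and Theorem 2.2 applies to $S\langle x\rangle$. By the ${\rm Z}^*$-Theorem the order $2$ occurs in $K^2$, so only one odd order greater than $1$ occurs. For $q\ge4$ even, the classical groups give the orders $q-1$ and $q+1$, and $Sz(q)$ gives $q-1$ and $5$. Reflections over $\mathbb F_5$ give $3$ and $5$, except for the transpositions of $SO_3(5)\cong S_5$. $\Box$\\

\textbf{Theorem 3.2.} {\it Assume {\rm (H)} and $o(x)>2$. Then $K$ is as in part 2 or part 3 of Theorem A.}\\

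{\it Proof.} It suffices to show that $x$ is a transvection or a reflection as stated there. Indeed, these elements form two mutually inverse $S$-classes, and two non-commuting ones generate $SL_2(3)$. If $K$ contained both classes, then $KK^{-1}$ would contain elements of orders $3$ and $6$.\\

{\it Case 1.} Suppose that $S=A_n$.\\

A direct calculation shows that each of $(123)$, $(1234)$ and $(123)(45)$ has commutators of orders $2$, $3$ and $5$ in $A_5$. A $5$-cycle gives $\eta(KK^{-1})=4$ in both $A_5$ and $S_5$. This settles $n=5$, and also the elements of order $3$ or $6$ in ${\rm Aut}(A_6)$. Every other element of order greater than $2$ in ${\rm Aut}(A_6)$ normalizes either none or two of the Borel subgroups of $PSL_2(9)$. By Lemma 2.4 it has commutators of orders $2$, $4$ and $5$.

Let $n\ge7$. Suppose that $x$ has a cycle $(1,2,3,4,\dots)$ of length at least $4$ and moves at least six points. Choose $j$ so that $1,2,3,4,j,j^x$ are distinct. The commutators of $x$ with $(1,2,3)$, $(1,2,j)$ and $(1,3,j)$ have cycle types $3$, $5$ and $3^2$, a contradiction. Otherwise $x$ has an invariant set of size $6$ on which it has order greater than $2$, or one of size $5$ on which it has order $3$ or $6$. The previous paragraph then gives three different orders.\\

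{\it Case 2.} Suppose that $S$ is of Lie type over $\mathbb F_q$ in characteristic $p$, and is neither alternating nor the Tits group.\\

We view $PSL_3(2)$, ${}^2G_2(3)'$, $G_2(2)'$ and $PSp_4(3)$ as $PSL_2(7)$, $PSL_2(8)$, $PSU_3(3)$ and $PSU_4(2)$. Nodes and ranks refer to the diagram of the $BN$-pair, numbered as in Bourbaki. For a set $I$ of nodes, $P_I$ is a parabolic subgroup of type $I$ and $Q_I={\bf O}_p(P_I)$. We identify $P_I/Q_I$ with a Levi complement and put $L_I={\bf O}^{p'}(P_I/Q_I)$. A Borel subgroup is written $B=UT$. Standard facts are taken from \cite{Ca} and Chapter 2 of \cite{GLS}.

For a $p'$-element $s$, let $\rho(s)=|I|$, where $P_I$ is minimal among the parabolic subgroups containing $s$. Two such subgroups $P,P'$ satisfy $P=(P\cap P'){\bf O}_p(P)$ and $P'=(P\cap P'){\bf O}_p(P')$, so they have a common Levi complement. Thus $\rho$ is well defined and ${\rm Aut}(S)$-invariant.\\

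{\it Step 1. The element $x$ normalizes a proper parabolic subgroup.}

Otherwise, by Lemma 2.4, all non-trivial $p'$-elements lie in $D\cup E$. Then $|S|$ has exactly three prime divisors, and all these elements have prime order. By \cite{He} and the classification, $S$ is one of $PSL_2(7)$, $PSL_2(8)$, $PSL_2(17)$, $PSL_3(3)$, $PSU_3(3)$, $PSU_4(2)$. Each of them has a $p'$-element of order $4$ or $9$.\\

{\it Step 2. We may assume that $d$ is a $p$-element and $e$ is a $p'$-element.}

Let $x$ normalize the proper parabolic subgroup $P_I$. If $x$ does not centralize $Q_I$, then $Q_I$ contains a non-trivial $x$-commutator. Otherwise $x\in{\bf Z}(Q_I)$, by Theorem 2.6.5 of \cite{GLS}. Then either $1\ne[x,g]\in Q_I$ for some $g\in P_I$, or $x\in{\bf Z}(U)$. In the last case $x$ has order $p$, and so commutes with a conjugate $y\ne x$ by Theorem 4.1 of \cite{GR}; we take $d=x^{-1}y$.

We shall use the following consequence throughout. If $x$ normalizes $P_I$, then every $x$-commutator in $P_I/Q_I$ either is a $p$-element of order dividing $o(d)$ or lies in $E$.\\

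{\it Step 3. Let $x$ normalize a proper parabolic subgroup $P_I$, and let $C$ be a connected component of $I$. If $x$ moves $C$, or if $P_I$ is a minimal $x$-invariant parabolic subgroup, then $L_C$ has type $A_1(2)$, $A_1(3)$ or ${}^2A_2(2)$. In the minimal case, $I$ is empty or a single $x$-orbit.}

Let $s$ be a non-central $p'$-element of $L_C$. If $x$ moves $C$, then $[x,s]\in E$ and $\rho(e)=2\rho(s)$. If not, Lemma 2.4 applies to $L_C/{\bf Z}(L_C)$ and gives $\rho(e)=\rho(s)$. So $\rho(s)$ is independent of $s$. An element of a rank one Levi subgroup lying in none of its Borel subgroups has $\rho=1$. Hence the Cartan subgroup of $L_C$ is central. Besides the three stated types, this leaves the untwisted groups over $\mathbb F_2$ of rank at least $2$. These have a Levi subgroup $SL_3(2)$ or $Sp_4(2)$, whose elements of order $7$ or $5$ have $\rho=2$.

Finally, in the minimal case each orbit in $I$ supplies an $x$-commutator with $\rho>0$. The product of these for two different orbits would be an $x$-commutator with a larger value of $\rho$.\\

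From now on $P_J$ is a minimal $x$-invariant parabolic subgroup. Call a node $i$ {\it active} if $x$ normalizes some $P_i$ and moves one of its Borel subgroups. If $x$ fixes all nodes, then an active node exists. This is clear if $J\neq\emptyset$, and it follows from the connectedness of the building if $J=\emptyset$.\\

{\it Step 4. If $i$ is active, then one of the following holds.
\begin{enumerate}[label=\alph*)]
\item $L_i$ has type $A_1(2)$ or ${}^2A_2(2)$.
\item $S=\Omega_{2\ell+1}(3)$ or $PSp_{2\ell}(3)$, and $i$ is the last node.
\item $L_i\cong PSL_2(4)$ or $PSL_2(9)$, the action of $x$ on $L_i$ involves the non-trivial field automorphism, and $x$ normalizes a Borel subgroup of $P_i$.
\end{enumerate}}

We use two families of commutators. Suppose first that $x$ normalizes $B\le P_i$, and let $\sigma$ be the automorphism it induces on $T\cong B/U$. Let $w_i$ be the simple reflection. By $2$-transitivity, some $L_i$-conjugate $x'$ of $x$ maps $B^{w_i}$ to $B$. For $t\in T$, the elements $[x,t]$ and $[x',t]$ lie in $B$, with images $t^{-\sigma}t$ and $t^{-\sigma w_i}t$ in $T$. These images form two subgroups $T_1,T_2\subseteq1\cup E$, and $[T,w_i]\le T_1T_2$. Therefore
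\begin{equation}\label{tor}
[T,w_i]\ne1\ \Longrightarrow\ \rho(e)=0,\ \ o(e)\text{ is prime, and }\exp\,[T,w_i]=o(e).
\end{equation}
By Steps 1 and 3, such a $B$ exists unless $L_i$ has one of the three types in Step 3.

Next, let $X$ be the centre of a Sylow $p$-subgroup of $L_i$ moved by $x$, and put $r=|X|$. In types $A_1$ and ${}^2A_2$ we have $\langle X,X^x\rangle\cong(P)SL_2(r)$. The commutators $[x,u]$ with $1\ne u\in X$ have traces
\begin{equation}\label{tr}
2-c\,t\,t^\phi\qquad(t\in\mathbb F_r^*),
\end{equation}
where $c\ne0$ and $\phi\in{\rm Aut}(\mathbb F_r)$ is the field automorphism involved in $x$. Suppose that $r\ge4$ and that $\phi$ has odd order. Then $tt^\phi$ runs over all non-zero squares, and one of these commutators has an irreducible characteristic polynomial. This is clear for even $r$. For odd $r$ and a non-square $\nu$, the equation $c^2z^2-4c=\nu y^2$ has $r+1$ solutions, at most four of them with $yz=0$; so the discriminant $z^2(c^2z^2-4c)$ is a non-square for some $z$.

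{\it Type $A_1(r)$, $r\ge4$.} The group $[T,w_i]$ contains the squares in the Cartan subgroup of $L_i$. If $L_i\cong PSL_2(5)$, then $S=\Omega_{2\ell+1}(5)$ with $\ell\geq 2$, and $[T,w_i]$ contains that whole Cartan subgroup. So $[T,w_i]\ne1$ and $\rho(e)=0$. By the previous paragraph $\phi$ has even order, so $r$ is a square. Now (\ref{tor}) forces $L_i\cong PSL_2(4)$ or $PSL_2(9)$.

{\it Type $A_1(3)$.} The group $PSL_2(3)$ occurs only at the last node of $\Omega_{2\ell+1}(3)$, so let $L_i\cong SL_2(3)$. The commutators in (\ref{tr}) have order $4$ or $6$, so $o(e)=4$. If $x$ induced an odd permutation of the four Borel subgroups, they would have order $6$. If $x$ induced a double transposition, then $-1$ would be an $x$-commutator. So $x$ normalizes a Borel subgroup, and $[T,w_i]=1$ by (\ref{tor}). The Cartan integers show that this happens only at the last node of $PSp_{2\ell}(3)$.

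{\it Type ${}^2A_2(q)$, $q\ge3$.} Here $[T,w_i]$ contains an element of order $q-1$, so $o(e)=q-1$ is prime. For $q=3$, (\ref{tr}) gives the order $4$ or $6$. For even $q$ it gives an order dividing $q+1$, unless $\phi$ has even order. In that case $q=4$, and $T_1$ contains an element of order $5$. Each possibility is a contradiction.

{\it Type ${}^2B_2(q)$.} Again $o(e)=q-1$. Parametrize $X$ and $X^x$ by $\mathbb F_q$ so that the orbits of their common torus on pairs of involutions are given by the product of the parameters. For the pairs $(u,u^x)$ this product is $ctt^\phi$ with $\phi$ of odd order, so it takes every non-zero value. As $Sz(q)$ has a dihedral subgroup of order $10$, we get $o(e)=5$, a contradiction.

{\it Type ${}^2G_2(q)$, $q=3^f\ge27$.} Here $S=L_i$, and $[T,w_i]$ has prime order $(q-1)/2$. It equals $T_1$ or $T_2$, so its $(q-3)/2$ generators are conjugate in ${\rm Aut}(S)$. But its normalizer in ${\rm Aut}(S)$ induces only $2f$ automorphisms on it.\\

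{\it Step 5. Let $q=2$. Suppose that the node $i$ lies in a subdiagram $\{i,j\}$ of type $A_2$, and in a proper connected subdiagram $I$ which is not orthogonal to the highest root. If $x$ fixes all these nodes, then $i$ is not active.}

Suppose it is. If $L_{\{i,j\}}\cong SL_3(2)\cong PSL_2(7)$, then $x$ acts on it as an element of order $2$, $3$ or $4$. Lemma 2.4 in characteristic $7$ gives a commutator of order $4$. If $L_{\{i,j\}}$ has type $A_2(4)$, then by Step 4 c), $x$ normalizes a Sylow $2$-subgroup and acts non-trivially on both simple root factors of its Frattini quotient. Again there is a commutator of order $4$. Thus $4$ divides $o(d)$.

Consequently $x$ centralizes $\Omega_1({\bf Z}(Q_I))$, and so does $[L_I,x]\ge{\bf O}^2(L_I)$. Since $U$ centralizes the highest root subgroup, so does $L_I$. This contradicts the choice of $I$.\\

{\it Step 6. If $x$ fixes all nodes, then $S$ is one of
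$$Sp_{2\ell}(2),\ PSp_{2\ell}(3)\ \ (\ell\ge3),\qquad PSU_n(2)\ \ (n\ge4),$$
or else the last node is active and $S$ is one of
$$\Omega_{2\ell+1}(3),\ P\Omega^-_{2\ell}(3)\ \ (\ell\ge3),\qquad\Omega^-_{2\ell}(2)\ \ (\ell\ge4).$$}

By Step 4 the rank is at least $2$. If $q\ge4$, then $x$ normalizes some $B$ and involves a non-trivial automorphism of $\mathbb F_q$. It acts non-trivially on the highest root subgroup and on every factor of the quotient $\prod_jU/Q_j$ of $U$. So one $x$-commutator is a long root element, and another is an element of $U$ outside every $Q_j$. The second lies in a unique Borel subgroup and the first does not, a contradiction.

If $q=3$, the assertion follows from Step 4, since $PSL_2(9)$ occurs only at the last node of $P\Omega^-_{2\ell}(3)$.

Let $q=2$. Step 5 excludes the types $A_\ell$, $D_\ell$ and $E_\ell$, and all nodes but the last in type ${}^2D_\ell$, $\ell\geq 4$. It excludes $F_4(2)$, where by symmetry we may assume that node $1$ or $2$ is active. It also excludes ${}^2E_6(2)$: if node $4$ is active, then so is node $3$ by Step 4 c), and we can take $I=\{1,2,3\}$.

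There remains ${}^3D_4(2)$, with the long node $i$ active. Here $e\in L_i$ has order $3$ and $St(e)=-8$. Also $x$ acts non-trivially on the four-group ${\bf Z}(Q_i)$, so $D$ is the class of $819$ long root elements. By (\ref{av}), $\sum_{y\in x^S}St(x^{-1}y)\ge0$, so at most $4096/8=512$ elements $y\in x^S$ have $x^{-1}y\in E$. Hence $|x^S|\le1332$. The only proper subgroups of such small index are the centralizers of long root elements \cite{At}. This forces $o(x)=2$, a contradiction.\\

{\it Step 7. If $x$ moves a node, then $S=P\Omega_{2\ell}^+(q)$ with $q\le3$ and $\ell\ge3$. With a suitable numbering, $x$ interchanges the last two nodes and normalizes $P_{\{\ell-1,\ell\}}$.}

{\it Types $B_2$, $G_2$, $F_4$.} The element $x$ interchanges long and short root elements. So it acts non-trivially on $\Omega_1({\bf Z}(Q_J))$, and $o(d)=p$. If $J=\emptyset$, the commutator of $x$ with a product of long simple root elements, one for each long node, is regular unipotent. It has order greater than $p$. Otherwise $S=F_4(2)$ and $J=\{1,4\}$, by Step 3. Then $x$ interchanges the natural modules $Q_J/Q_{J\cup\{2\}}$ and $Q_J/Q_{J\cup\{3\}}$ of $L_1$ and $L_4$. Some $x$-commutator in $Q_J$ is non-trivial in both, and a suitable $L_J$-conjugate of it has an image of order $4$ in $L_{\{2,3\}}$.

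{\it Triality.} If $J\ne\{2\}$, then $x$ permutes cyclically the three factors of $L_{\{1,3,4\}}$. Two coordinates of an $x$-commutator can be prescribed arbitrarily. Taking one unipotent and the other semisimple, both non-central, contradicts Step 2. If $J=\{2\}$, then $q=2$ by Steps 3 and 4, and the action on ${\bf Z}(Q_2)$ gives $o(d)=2$. Now $x$ permutes cyclically the modules $Q_2/Q_{\{2,j\}}$, $j=1,3,4$. So some $x$-commutator agrees in the first two of them with root elements for $\alpha_1$ and $\alpha_2+\alpha_3$. Its image in $L_{\{1,2,3\}}$ has order $4$.

{\it Type $E_6$.} If $J\ne\{4\}$, then $I=J\cup\{1,3,5,6\}$ contradicts Step 3. If $J=\{4\}$, work in $L_{\{1,4,6\}}$ and multiply a non-trivial semisimple commutator in $L_4$ by a non-trivial unipotent one in $L_{\{1,6\}}$. This contradicts Step 2.

{\it Type $A_\ell$, $\ell\ge4$.} Now $x$ is a duality. Call a point or hyperplane absolute if it is incident with its image. Not every point is absolute, for otherwise $x$ is a symplectic polarity and $x^2=1$. By the Chevalley--Warning Theorem over $\mathbb F_p$, every $3$-dimensional subspace contains an absolute point, and every subspace of codimension $3$ lies in an absolute hyperplane.

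Let $u$ be a transvection with centre $R$ and axis $H$. As the incidence graph is connected, we can arrange that exactly one of $R$ and $H$ is absolute. Then $[x,u]$ is unipotent with a Jordan block of size $3$. We can also arrange that both are absolute and $H\ne R^x$. Then $[x,u]\ne1$ and $([x,u]-1)^2=0$. These two commutators cannot both lie in $D$.

{\it Type $A_2$.} Here $q\ge3$ and $J=\emptyset$. The commutator with a simple root element is regular unipotent. So $x$ centralizes ${\bf Z}(U)$ and involves no field automorphism. The absolute points are then the zeros of a non-zero quadratic form, and so are the absolute lines. There are at least $q^2-q>2$ non-absolute points, and at most two pencils consist of absolute lines. Hence some flag has no absolute member.

The transvections of this flag give commutators in a subgroup $SL_2(q)$ with traces $2-ct^2$. For even $q$, both orders $q\pm1$ occur. For odd $q$, these commutators are neither unipotent nor involutions. But the commutator with ${\rm diag}(-1,-1,1)\in T$ shows that $o(e)=2$.

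{\it Type $D_\ell$, $\ell\ge3$, including $A_3$.} If $J=\{i\}$ with $i\le\ell-2$, then $q=2$ by Steps 3 and 4. So $\ell\ge4$, and Step 5 is contradicted. Hence $J\subseteq\{\ell-1,\ell\}$, and $q\le3$ by Step 3.\\

{\it Step 8. The orthogonal groups of Steps 6 and 7 do not occur.}

Let $V$ be the natural module. Then $\dim V\ge6$, and $\dim V\ge8$ if $q=2$. The element $x$ is induced by a similarity. It stabilizes a singular point $\langle v\rangle$ and a totally singular subspace $Y\ni v$, and it is non-scalar on $W_0=Y^\perp/Y$, which has dimension $3$ or $4$. If $\dim V$ is even, then by Step 4 c) or Step 7, $x$ is improper; that is, it interchanges the two families of maximal totally singular subspaces over $\overline{\mathbb F}_q$.

Write $V=\langle v,v'\rangle\perp W$ and identify $W$ with $v^\perp/\langle v\rangle$. The radical of the stabilizer of $\langle v\rangle$ is $\{t_w\mid w\in W\}\cong W$, and $t_w\neq 1$ is a long root element exactly when $w$ is singular. Rescale $x$ so that $t_w^x=t_{wx}$. Then $t_w\in D$ for all $0\neq w\in[W,x]$. So $[W,x]$ is totally singular or anisotropic.

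In the first case $[W_0,x]$ is totally singular too. It cannot have dimension $2$, since $x$ is improper when $\dim W_0=4$. If it has dimension $1$, then $x$ fixes a hyperplane of $W_0$ pointwise. Then $x$ acts on $W_0$ as a reflection, and $[W_0,x]$ is non-singular. Hence $[W,x]$ is anisotropic, of dimension at most $2$, and $D$ contains no long root element. The fixed space of $x$ in $W$ is not totally singular, by its dimension or because $x$ is improper. So $x$ is an isometry fixing $v$.

If $\dim[W,x]=2$, then $x$ is proper, so $\dim V\ge7$ is odd and $q=3$. Take a hyperbolic plane $H\le W$ perpendicular to $[W,x]$. Then $x$ acts on $\Omega([W,x]\perp H)\cong PSL_2(9)$ and normalizes exactly two Borel subgroups. Lemma 2.4 gives commutators of orders $2$ and $5$, a contradiction. Thus $x=r_zt_w$, where $r_z$ is the reflection in a non-singular vector $z\in W$.

Let $q=3$. Since $r_z$ commutes with another $\Omega(W)$-conjugate of itself, $o(e)=2$. Conjugating by a power of $t_z$, we may assume that $w\perp z$. Also $w\ne0$, since $x^2\ne1$. Choose a hyperbolic plane $H\le W\cap z^\perp$ containing $w$. Then $x$ acts on $\Omega(\langle v,v'\rangle\perp H)\cong SL_2(3)\circ SL_2(3)$ as the element $t_w$ of order $3$. This gives a commutator of order $4$, a contradiction.

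Let $q=2$. Then $x^2=t_{(w,z)z}$, so $(w,z)=1$. The space $V_0=\langle v,v',w,z\rangle$ is non-degenerate, $x$ is trivial on $V_0^\perp$, and $v\in[V_0,x^2]\le[V_0,x]$. Choose a singular point in $V_0^\perp$. In the radical of its stabilizer, the singular vector $v$ yields an $x$-commutator which is a long root element, a contradiction.\\

{\it Step 9. In the symplectic and unitary groups of Step 6, $x$ is a transvection or a reflection.}

Let $V$ be the natural module. By the {\it rank} of $g\in SL(V)$ we mean that of $g-1$. By Step 1 there is an isotropic point $R$ with $R\perp R^x$. If $R\ne R^x$, take the commutator with a transvection of centre $R$. If $R=R^x$, take a non-trivial commutator in the radical of the stabilizer of $R$; if there is none, then $x$ lies in the centre of that radical and is a transvection, as $o(x)>2$. So we may assume that $d$ lifts to a unipotent element of rank at most $2$.

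We claim that $R\not\perp R^x$ for some isotropic point $R$. If $S$ is unitary and $x$ is linear, this holds because the last node is active. In the other cases $\beta(v,w)=(v,wx)$ is bilinear. If the claim fails, then $\beta(v,v)=0$ for all isotropic $v$. It then vanishes for all $v$, since in the unitary case every point lies on a line with three isotropic points. So $\beta$ is alternating, and $(w,vx^2)=-(vx,wx)$ is a fixed multiple of $(w,v)$. Thus $x^2$ is a scalar, a contradiction. By (\ref{tr}), $e$ therefore lifts to an element with eigenvalues $\zeta,\zeta^{-1},1,\dots,1$, where $\zeta$ has order $q+1$.

No commutator $c$ of $x$ with an element of $Sp(V)$ or $SU(V)$ has rank $4$. Otherwise $c=\lambda c_0$, where $\lambda\ne1$ is a central scalar and $c_0$ is trivial or has one of the two forms just found. Then $\dim V\ge6$, while the fixed space of $c$ has dimension at most $1$, which is absurd.

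Let $u,u'$ be transvections with centres $R,R'$. Then $[x,uu']$ is a product of transvections with centres $R'^x,R^x,R,R'$, and it has rank $4$ if these points are independent. Hence the lines $R+R^x$, with $R$ isotropic and $R\ne R^x$, meet pairwise. They are therefore coplanar or concurrent.

If they are coplanar, then $x$ fixes all isotropic points outside a hyperplane. Using totally isotropic lines, we see that it fixes all isotropic points, so $x=1$. Hence the lines pass through a unique point $R_0$, which $x$ fixes. Every line through $R_0$ not contained in $R_0^\perp$ has an isotropic point other than $R_0$, and so is fixed by $x$. Thus $x$ fixes all points of $V/R_0$ outside a hyperplane. It follows that $x$ is linear and acts on $V/R_0$ as a scalar. As $o(x)>2$, it is a symplectic transvection over $\mathbb F_3$ or a unitary reflection over $\mathbb F_4$.\\

{\it Case 3.} Suppose that $S$ is sporadic or the Tits group.\\

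All numerical data are from \cite{At}. The groups $M_{24}$ and $Co_3$ have a character of degree $23$, so Lemma 2.5 a) gives $|K|\le140715$. No class of elements of order greater than $2$ is that small, so these groups are excluded.

Let $\Gamma$ be the group of units $k$ modulo $o(x)$ with $x^k\in K$. Note that $x^{k-1}\in KK^{-1}$ for $k\in\Gamma$. Let $f$ be the largest irreducible degree of $G$. The lists of algebraically conjugate classes and of centralizer orders give the following facts.
\begin{enumerate}[label=(\roman*)]
\item If a prime $p\ge5$ divides $o(x)$, then $k\not\equiv1\pmod p$ for some $k\in\Gamma$.
\item $\Gamma\ne1$, except for the classes $6B$, $6C$ of $Suz$ and two outer classes of order $4$ in ${}^2F_4(2)$. The elements of the latter centralize elements of order $5$.
\item Let $S\in\mathcal S$. If $o(x)=2^i\ge8$, then $|\Gamma|\ge4$. If $o(x)=2^i3^j$ with $j\ge1$ and $S\ne Suz$, then $x$ is real.
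\item $|K|>3(f+1)$ if $o(x)\ge5$. The same holds if $o(x)=3$ and either $K$ is the only class of elements of order $3$, or $S=J_3$, or $K$ is the class $3B$ of $J_2$.
\item $|K|>\frac32(f+1)$ if $o(x)=4$, $x^2$ is $2$-central and $G\ne Fi_{22}.2$.
\end{enumerate}

Suppose that $d$ is a power of $x$, and that $S$ has a character of $p$-defect zero for some prime $p$ dividing $o(d)$. An irreducible character of $G$ above it vanishes on $x$ and on $d$. Since $|D|\le|K|$, Lemma 2.5 c) gives
\begin{equation}\label{sp}
|K|\le3(f+1).
\end{equation}

{\it Case 3.1.} Let $o(x)\ge5$. By (iv), (\ref{sp}) fails. Then (i) and Theorem 2.3 b) show that $x$ is a $\{2,3\}$-element, and (ii) shows that $S\in\mathcal S$. If $x$ is a $2$-element, then $|\Gamma|\ge4$. The elements $x^{k-1}$ then have two different even orders, which is impossible. So $3$ divides $o(x)$, and $S=Suz$ by (iii).

Lemma 2.5 a), with a character of degree $143$, gives $|{\bf C}_S(x)|>2144$. Hence $x$ is real of order $6$, and we may take $d=x^{-2}$, which lies in $3A$. For $g\in{\bf C}_S(d)=3.PSU_4(3)$, both $[x,g]$ and $[x,g]d=x^{-1}(x^g)^{-1}$ lie in $KK^{-1}$. As $d$ commutes with $[x,g]$, this forces $[x,g]\notin E$. But $x$ acts non-trivially on $PSU_4(3)$, so Theorem 2.1 a) with $p=3$ is contradicted.\\

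{\it Case 3.2.} Let $o(x)=3$. By (ii), $K$ is real and we may take $D=K$. If $P$ is a Sylow $3$-subgroup of $S$, then $1\cup(K\cap P)$ is closed under multiplication, so it is a strongly closed subgroup. By Theorem 2.3 a), $K$ is the only class of elements of order $3$, or $S$ is $J_2$ or $J_3$. In particular $S\ne Suz$, and (\ref{sp}) holds. By (iv), $K$ is the class $3A$ of $J_2$. It contains the transvections of a subgroup $PSU_3(3)$, two of which have a product of order $6$. This is a contradiction.\\

{\it Case 3.3.} Let $o(x)=4$. If $x$ is not real, then by (ii) it lies in the subgroup $5^2{:}4S_4$ of ${}^2F_4(2)$ and acts on $5^2$ as a reflection of order $4$. In this subgroup it has commutators of order $4$, of order $5$, and of order divisible by $3$. So $x$ is real. We take $d=x^2$, and then $|D|\le|K|/2$.

We show that $d$ is $2$-central. Let $X=K\cap P$, where $P$ is a Sylow $2$-subgroup of $G$. For $y,z\in X$ we have $(yz)^2=1$, so $y^2z^{-1}=z^y\in X$. Hence $Z=\langle y^2\mid y\in X\rangle$ satisfies $ZX=X$, and $Z\subseteq1\cup D$. As $1\ne Z\unlhd P$, the class $D$ meets ${\bf Z}(P)$.

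Suppose that $S\ne M_{22}$. Then some $\chi\in{\rm Irr}(G)$ vanishes on $x$ and $d$. For $S\notin\mathcal S$, take $\chi$ above a character of $2$-defect zero. For $S\in\mathcal S$, the group ${\bf F}^*({\bf C}_S(d))$ is a $2$-group, so ${\bf C}_S(d)$ has only one $2$-block. By Brauer's Third Main Theorem, no defect group of a non-principal $2$-block of $S$ contains $d$. We take $\chi$ above a character in such a block, using Theorem 2.3 c).

Lemma 2.5 c) now gives $2|D|\le|K|\le\frac32(\chi(1)+1)$. By (v), $G=Fi_{22}.2$. But there $|D|=1216215$ and we can take $\chi(1)=1441792$, which violates the inequality.

Finally, let $S=M_{22}$. Then $|{\bf C}_S(x)|\le48$, so $|K|\ge9240$. Also $a\le770$, by Lemma 2.5 b). Two elements of $x^{-1}x^S$ lie in the same left coset of a subgroup of order $55$, so $o(e)$ is $5$ or $11$. A character $\chi$ of degree $21$ has $\chi(d)=5$, $\chi(e)=\pm1$ and $|\chi(x)|\le3$. The left side of (\ref{ch}) lies between $0$ and $\frac37|K|$. The right side exceeds $|K|$ if $\chi(e)=1$, and equals $22+6a-|K|<0$ if $\chi(e)=-1$. This is the last contradiction. $\Box$\\

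{\it Proof of Theorem A.} Let $H=\langle K\rangle$ and suppose that $\eta(KK^{-1})\le3$. Let $M\unlhd G$ be such that $HM/M$ is non-solvable. By Theorem 2.1 b), the image of $KK^{-1}$ in $G/M$ has three classes. So $M\cap KK^{-1}=1$, and $M\le{\bf C}_G(K)$. We may take $M={\bf C}_G(K)$, because $H/{\bf Z}(H)$ is non-solvable. Hence $|\overline K|=|K|$, and $H$ has solvable image in every proper quotient of $\overline G$.

It follows that $\overline G$ has a unique minimal normal subgroup $S_1\times\dots\times S_k$, with the $S_i$ non-abelian simple. Let $x\in\overline K$. If $x$ moved some $S_i$, then $o([x,s])=o(s)$ for all $s\in S_i$, and three different primes would occur as orders. So $x$ normalizes every $S_i$, and we may assume that it acts non-trivially on $S_1$. By Theorem 2.1 a), both non-trivial classes of $x$-commutators meet $S_1$. Thus every $x$-commutator lies in a single factor.

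Suppose that $k>1$. If $x$ acts non-trivially on a second factor, the product of non-trivial commutators from the two factors lies in no single factor. If it does not, the same is true of $[x,g]$ when $S_1^g\ne S_1$. Hence $k=1$, and Lemma 3.1 and Theorem 3.2 determine $\overline K$.

Conversely, $S$ has rank $3$ on each listed class. In part 1 this is Theorem 2.2. In parts 2 and 3 it follows from Witt's Theorem, since the actions are those on the points of a symplectic space and on the non-isotropic points of a unitary space over $\mathbb F_4$. If $|K|=|\overline K|$, then $G$ has at most three orbits on $K\times K$, so $\eta(KK^{-1})\le3$. By Theorem 2.1 b), both numbers equal $3$. $\Box$

\section{Proofs of Corollary B and Theorem C}
{\it Proof of Corollary B.} We must decide which classes of Theorem A lie in $S$. Symplectic and unitary transvections do, and so do the transpositions of $Fi_{22}$ and $Fi_{23}$. In odd dimension over $\mathbb F_3$, one of the two classes of reflections lies in $S$ modulo scalars. The transpositions of $S_n$ and $Fi_{24}$ are outer, as are orthogonal transvections and reflections in even dimension. Since $\Omega_5(3)\cong PSp_4(3)\cong PSU_4(2)$, the list follows. $\Box$\\

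{\it Proof of Theorem C.} We use induction on $k$. We may assume that $H=\langle K\rangle$ is non-abelian, so that $k\ge1$. Choose $M\le H$ minimal among the normal subgroups of $G$ that $K$ does not centralize. As $M'<M$, we have $M'\le{\bf Z}(H)$, so $dl(M)\le2$. Moreover, $M$ contains a non-trivial $x$-commutator for some $x\in K$, and hence contains some $D_i\cup D_i^{-1}$. Induction in $G/M$ gives $dl(H/M)\le2k-1$, so $dl(H)\le2k+1$. Parts 1 and 2 follow from Theorem 2.1 b) and Theorem A. $\Box$

\section{Examples}
The first two examples show that Theorem C is sharp for $k=1$ and $k=2$.\\

{\bf Example 5.1} (Example 5.5 of \cite{BFM}). A class $K$ of elements of order $3$ in $SL_2(3)$ has $\eta(KK^{-1})=2$. It generates the group, which has derived length $3$.\\

{\bf Example 5.2.} Let $G=GU_3(2)=3^{1+2}{:}SL_2(3)$, and let $K$ consist of the $12$ reflections with a given determinant $\omega\ne1$. Then $\langle K\rangle=G$, and $G$ acts on $K$ with subdegrees $1$, $2$, $9$. So $\eta(KK^{-1})\le3$. The terms of the derived series of $G$ have orders $648$, $216$, $54$, $27$, $3$, $1$, so $dl(\langle K\rangle)=5$.\\

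The next two concern the hypotheses of Theorem A.\\

{\bf Example 5.3.} A class of transvections of $Sp_{2n}(3)$, $n\ge2$, satisfies the conditions of Theorem A, so $\langle K\rangle$ may be quasisimple with non-trivial centre. In a double cover of $S_n$, $n\ge5$, the preimages of the transpositions form one class with $|K|=2|\overline K|$. Hence $\eta(KK^{-1})>3$ there, although $\overline K$ is in the list.\\

{\bf Example 5.4.} Let $K$ be a class of $5$-cycles in $A_5$. Then $KK^{-1}$ consists of the identity, the $3$-cycles and both classes of $5$-cycles. So the value $\eta(KK^{-1})=4$ occurs in a simple group outside Corollary B. Only the orders $1$, $3$ and $5$ appear, so Theorem A becomes false if one counts element orders instead of classes.

\begin{thebibliography}{99}
\bibitem{AB} E. Adan-Bante, Derived length and products of conjugacy classes, Israel J. Math. 168 (2008), 93--100.
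\bibitem{AH} Z. Arad and M. Herzog (eds.), Products of conjugacy classes in groups, Lecture Notes in Math. 1112, Springer, 1985.
\bibitem{As} M. Aschbacher, On finite groups generated by odd transpositions I, Math. Z. 127 (1972), 45--56; II--IV, J. Algebra 26 (1973), 451--491.
\bibitem{BFM} A. Beltr\'an, M.J. Felipe and C. Melchor, Multiplying a conjugacy class by its inverse in a finite group, Israel J. Math. 227 (2018), 811--825; arXiv:2402.06274.
\bibitem{Ca} R.W. Carter, Finite groups of Lie type: conjugacy classes and complex characters, Wiley, 1985.
\bibitem{At} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, Atlas of finite groups, Oxford University Press, 1985.
\bibitem{Fi} B. Fischer, Finite groups generated by $3$-transpositions I, Invent. Math. 13 (1971), 232--246.
\bibitem{FF} R.J. Flores and R.M. Foote, Strongly closed subgroups of finite groups, Adv. Math. 222 (2009), 453--484.
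\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, The classification of the finite simple groups, Number 3, Amer. Math. Soc., 1998.
\bibitem{Gow} R. Gow, Commutators in finite simple groups of Lie type, Bull. London Math. Soc. 32 (2000), 311--315.
\bibitem{GO} A. Granville and K. Ono, Defect zero $p$-blocks for finite simple groups, Trans. Amer. Math. Soc. 348 (1996), 331--347.
\bibitem{GN} R.M. Guralnick and G. Navarro, Squaring a conjugacy class and cosets of normal subgroups, Proc. Amer. Math. Soc. 144 (2016), 1939--1945.
\bibitem{GR} R.M. Guralnick and G.R. Robinson, On extensions of the Baer--Suzuki theorem, Israel J. Math. 82 (1993), 281--297.
\bibitem{He} M. Herzog, On finite simple groups of order divisible by three primes only, J. Algebra 10 (1968), 383--388.
\bibitem{Hu} J.E. Humphreys, Defect groups for finite groups of Lie type, Math. Z. 119 (1971), 149--152.
\bibitem{Ko} T.H. Koornwinder, A note on the absolute bound for systems of lines, Indag. Math. 38 (1976), 152--153.
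\bibitem{La} P. Landrock, The non-principal $2$-blocks of sporadic simple groups, Comm. Algebra 6 (1978), 1865--1891.
\bibitem{TV} H.P. Tong-Viet, Orders of commutators and products of conjugacy classes in finite groups, arXiv:2507.10882.
\end{thebibliography}
\end{document}
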